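# On the Hodge structure of M5-branes at finite string coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the intermediate Jacobian of Euclidean M5-branes on vertical divisors in F-theory uplifts of O3/O7 Calabi–Yau orientifolds. By moving the D7-branes onto the O7-plane at fixed string coupling, we derive closed formulae for all Hodge numbers of these divisors in terms of type IIB data. The formulae need no toric description and hold for every Iitaka dimension of the twisting line bundle. We also prove the O3-plane correction to the Euler characteristic conjectured by Jefferson and Kim. We then turn to the complex structure of the Jacobian, whose limit we express through an explicit $SO(8)$ spectral curve. When the D3-instanton wraps a rational surface, we determine the Jacobian away from the limit up to isogeny, except in two families. For a large class, which includes toric surfaces with coordinate flip involutions, we identify it exactly as a principally polarized abelian variety.

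## 1 Introduction

Moduli stabilization in type IIB string theory relies on the superpotential generated by Euclidean D3-branes. To trust a vacuum, one must know how the prefactor of each instanton depends on the complex structure and seven-brane moduli. In this paper we compute the geometric object that controls this dependence.

We first recall the setting. Let $Z_3$ be a Calabi–Yau threefold with an O3/O7 involution $\sigma$, and let $Y_4\to B_3=Z_3/\sigma$ be its F-theory uplift. A D3-instanton on $D\subset Z_3$ lifts to an M5-brane on the elliptic threefold $\overline D$ over $\widehat D=D/\sigma$. It generates a superpotential when $\overline D$ is rigid [1], and its prefactor contains a theta function on the intermediate Jacobian [2]
$$\mathcal J(\overline D)=H^3(\overline D,\mathbb R)/H^3(\overline D,\mathbb Z).$$
Rigid divisors with trivial Jacobian are called *pure rigid* [3]. Their prefactors are constants, and current candidate de Sitter vacua are built on them [4, 5].

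Extending [6], Jefferson and Kim [7] gave an algorithm for the Hodge numbers of $\overline D$ when $D$ is a prime toric divisor in a coordinate flip orientifold. It rests on a conjectured O3-plane correction to the Euler characteristic. It does not determine $h^{1,1}$ and $h^{2,1}$ in general, notably for non-rigid divisors whose twisting line bundle has Iitaka dimension one. They also posed the problem of relating the complex structure of $\mathcal J(\overline D)$ to that of $Y_4$. Since then, toric uplifts have been constructed systematically [8], and fixed point corrections to the invariants of the fourfold itself have been derived [9].

We obtain three results. The first is the complete Hodge diamond, under the smoothness and base locus assumptions of §3.1. The O7-planes cut $D$ in disjoint curves of total genus $g_{\rm O7}$. Of these, $n_S$ carry frozen $SO(8)$ stacks, and the others form a curve $\Gamma$ of self-intersection $m$ in $D$. Let $n_0$ and $n_1$ count the components of $\Gamma$ with trivial and non-trivial normal bundle in $D$. Writing $h^{p,q}_\pm=h^{p,q}_\pm(D)$, we prove
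$$\boxed{\begin{aligned}
h^{p,0}(\overline D)&=h^{p,0}_++h^{p-1,0}_-,\\
h^{1,1}(\overline D)&=h^{1,1}_++1+2h^{1,0}_-+4(n_S+n_0),\\
h^{2,1}(\overline D)&=h^{1,1}_-+h^{2,0}_-+2h^{1,0}_++4g_{\rm O7}+12m-4n_1 .
\end{aligned}}\tag{1.1}$$
In particular, a simply connected rigid divisor is pure rigid if and only if $h^{1,1}_-=m=0$.

The second result is the conjecture of [7],
$$\boxed{\chi(\overline D)=\int_{\overline D}c_3(\overline D)+2n_{\rm O3}.}\tag{1.2}$$

The third concerns the complex structure. We classify the possibilities for rational $D$. When $\Gamma$ is a section of an invariant ruling of $D$, we prove
$$\boxed{\mathcal J(\overline D)\cong{\rm Prym}(\widetilde{\mathcal C}/\mathcal C)\times\prod_{i=1}^{h^{1,1}_-}E(p_i)}\tag{1.3}$$
as principally polarized abelian varieties, at any string coupling. Here $E(p_i)$ are elliptic fibers over specified points, and the curves $\widetilde{\mathcal C}\to\mathcal C$ are written explicitly in terms of the Weierstrass coefficients.

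Several ingredients have precedents. The contribution of $H^{1,1}_-(D)$ at constant coupling was described in [10, 3]. At weak coupling the Jacobian degenerates to an extension involving the Prym variety of the D3–D7 curve [11, 12]. That is a different limit from ours. Hitchin Prym varieties appear when ADE curves in Calabi–Yau threefolds are smoothed [13, 14], and we adapt this idea to vertical divisors, which are usually not Calabi–Yau. The construction in §6.5 follows Kanev [15] and is familiar from heterotic duality [16, 17]. For $D=\mathbb P^2$, our threefold is birational to a weighted sextic whose conic bundle was studied by Prokhorov [18].

In §2 we review the Hodge theory that we need, and in §3 we construct the divisors. We prove (1.1) in §4, (1.2) in §5, and (1.3) in §6. Examples are in §7, open questions in §8, and notation in Appendix A.

## 2 Review of Hodge theory

Cohomology has rational coefficients unless stated otherwise. The twist $(-1)$ raises Hodge type by $(1,1)$.

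### 2.1 Degenerations

Consider a projective family over a disc with smooth total space and smooth general fiber. Suppose the central fiber is a reduced transverse union of smooth divisors $Y_1$ and $Y_2$. Steenbrink's spectral sequence [19] computes the limit mixed Hodge structure from $H^*(Y_1)\oplus H^*(Y_2)$ and two copies of $H^*(Y_1\cap Y_2)$.

Let a finite abelian group act over the disc and preserve each $Y_i$. If a character $\psi$ does not occur in $H^*(Y_1\cap Y_2)$, it follows that
$$H^k_{\lim}[\psi]\cong H^k(Y_1)[\psi]\oplus H^k(Y_2)[\psi].\tag{2.1}$$
This structure is pure. The monodromy on it is therefore trivial, and the corresponding periods extend holomorphically over the origin [20]. Its Hodge numbers are those of the nearby fibers.

### 2.2 Birational maps

Let $U$ be a dense Zariski open subset of a smooth projective threefold $Y$. By Deligne's theory [21], restriction gives an exact sequence
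$$\bigoplus_T H^1(T)(-1)\to H^3(Y)\to W_3H^3(U)\to0,\tag{2.2}$$
where $T$ runs over resolutions of the surfaces in $Y\setminus U$. We will use the following consequence.

**Comparison lemma.** *Suppose smooth projective threefolds $Y,Y'$ contain the same dense open set $U$, and all surfaces in $Y\setminus U$ and $Y'\setminus U$ are rational. Then $H^3(Y,\mathbb Z)$ and $H^3(Y',\mathbb Z)$, modulo torsion, are isomorphic as Hodge structures with intersection form.*

To prove it, take a common resolution $\widetilde Y$ that is an isomorphism over $U$, with projection $p:\widetilde Y\to Y$. Modulo torsion, $H^3(\widetilde Y,\mathbb Z)$ is the orthogonal sum of $p^*H^3(Y,\mathbb Z)$ and $\ker p_*$. By (2.2), $H^3(Y)$ injects into $H^3(U)$. Hence $\ker p_*$ consists exactly of the classes that vanish in $H^3(U)$. Its orthogonal complement is then the same for $Y$ and $Y'$, which proves the lemma.

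We also recall that blowing up a smooth curve multiplies $\mathcal J(Y)$ by the Jacobian of that curve, with polarizations [22].

### 2.3 Conic bundles

Let $Q$ be a smooth conic bundle over a smooth projective rational surface, with smooth discriminant curve $\mathcal C$. Suppose the curve $\widetilde{\mathcal C}$ of lines in its singular fibers is connected. Then
$$\mathcal J(Q)\cong{\rm Prym}(\widetilde{\mathcal C}/\mathcal C)\tag{2.3}$$
as principally polarized abelian varieties [23, 24].

## 3 Construction of vertical divisors

### 3.1 Orientifold data

Only the pair $(D,\sigma)$ enters our arguments. We take $D$ to be a smooth projective surface and $\sigma$ an involution that is non-trivial on each component, with $\widehat D$ connected. This covers smooth invariant divisors other than O7-planes, and disjoint pairs exchanged by $\sigma$.

If $\widehat D$ is a movable O7-plane, one first displaces the O7-plane in its linear system. This changes the double cover but not $\overline D$. Over a frozen O7-plane the vertical divisors are $\mathbb P^1$-bundles [7], and we do not consider them further.

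The fixed locus of $\sigma$ consists of $n_{\rm O3}$ isolated points and a smooth curve $S\sqcup\Gamma$, where $S$ carries the frozen stacks. We use the same letters for the images of these curves in $\widehat D$, and write $s,\gamma$ for their equations there. If $M$ is the class of $\Gamma$ on $\widehat D$, the twisting class $L$ obeys $2L=M+S$. The Weierstrass model is
$$y^2=x^3+s^2Fx+s^3G,\qquad F\in H^0(\widehat D,2M),\quad G\in H^0(\widehat D,3M).\tag{3.1}$$
We make two assumptions.

1. The linear systems $|2M|$ and $|3M|$ have no base points.
2. The pair $(F,G)$ is *admissible*: $4F^3+27G^2$ does not vanish on $S$ or at the O3 points, and (3.1) is smooth over the rest of $\widehat D$.

By Bertini's theorem, generic members of base point free systems are admissible.

The first assumption holds for every $D$ if each O7-plane $O$ is birationally ruled or minimal of general type. Indeed, the normal bundle of $O$ is $K_O$. In the ruled case all plurigenera vanish, which freezes the stack on $O$. In the other case $|4K_O|$ and $|6K_O|$ are free [25]. Their sections extend to $Z_3$ by Kawamata–Viehweg vanishing and can be averaged over $\sigma$.

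### 3.2 The divisor as a quotient

On $D$ the section $s$ is a square. Pulling back (3.1) and rescaling $x,y$ gives
$$W:\quad y^2=x^3+Fx+G,$$
a Weierstrass model over $D$ twisted by $\mathcal O_D(\Gamma)$. The involution $\sigma$ lifts to $W$. It fixes the fibers over $\Gamma$ pointwise, and acts by $-1$ on the fibers over $S$ and over the O3 points.

Put $X=W/\sigma$. Over each O3 point, $X$ has four singularities $\mathbb C^3/\mathbb Z_2$. Since $F/\gamma^2$ and $G/\gamma^3$ are locally constant on $S$, the remaining singular locus consists of four copies of $S$, of transverse type $A_1$. Blowing up these curves produces the resolved $I_0^*$ fibers, and the result is $\overline D$.

Let $\iota$ be the involution $y\mapsto-y$, and denote its $(-1)$-eigenspaces by the superscript "anti". The quotient $X/\iota$ is a $\mathbb P^1$-bundle over $\widehat D$, so
$$H^k(\overline D)=H^k(D)_+\oplus H^{k-2}(D)_+(-1)\oplus H^{k-2}(S)(-1)^{\oplus4}\oplus H^k(X)^{\rm anti}.\tag{3.2}$$

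Blowing up the isolated singularities gives a smooth threefold $\overline D'$ with exceptional divisors $\mathbb P^2$. Each has normal bundle $\mathcal O(-2)$, so $H^2(\overline D',\mathbb Z)\to\bigoplus H^2(\mathbb P^2,\mathbb Z)$ has finite cokernel. It follows that $H^3(\overline D,\mathbb Z)$ and $H^3(\overline D',\mathbb Z)$ agree modulo torsion. We identify $\mathcal J(\overline D)$ with $\mathcal J(\overline D')$.

## 4 Topology of vertical divisors

It remains to compute the last summand of (3.2). We do so by letting the D7-branes approach $\Gamma$.

### 4.1 The spectral curve

Let $N$ be the normal bundle of $\Gamma$ in $D$, so that $M|_\Gamma=N^2$ and $m=\deg N=M^2/2$. The bundles $N^4$ and $N^6$ are globally generated. On each component, therefore, either $\deg N>0$ or $N^2$ is trivial. For odd $k>0$, Riemann–Roch gives
$$h^0(\Gamma,N^{-k})=n_0,\qquad h^1(\Gamma,N^{-k})=km+g(\Gamma)-n_1,\tag{4.1}$$
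where $g(\Gamma)$ is the total genus. If $m>0$, the Hodge index theorem shows that $\Gamma$ is connected, so $(n_0,n_1)=(0,1)$.

Choose $f_k,g_k\in H^0(\widehat D,kM)$ such that $E:y^2=x^3+f_0x+g_0$ is a smooth elliptic curve. Over $\Gamma$, define the threefold
$$V:\quad y^2=x^3+(f_0w^2+f_1w+f_2)x+g_0w^3+g_1w^2+g_2w+g_3,\tag{4.2}$$
with $x,w\in N^2$ and $y\in N^3$. Its fibers are the Seiberg–Witten geometries of $SU(2)$ with four flavors [26, 27].

Let $e$ be a root of $x^3+f_0x+g_0$, and let $e',e''$ be the other roots. Put $b=3e^2+f_0$. Then
$$b=(e-e')(e-e'')\ne0,\qquad 9e^2-4b=(e'-e'')^2\neq0.\tag{4.3}$$
The substitution $x=ew+v$ removes the cubic term in $w$ and leaves
$$y^2=P_1w^2+P_2w+P_3,\qquad
\begin{aligned}
P_1&=bv+ef_1+g_1,\\
P_2&=3ev^2+f_1v+ef_2+g_2,\\
P_3&=v^3+f_2v+g_3 .
\end{aligned}\tag{4.4}$$
These conics degenerate over a curve $\mathcal C$. The lines $y=zw+z'$ in the degenerate conics form its double cover $\widetilde{\mathcal C}$:
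$$\boxed{\mathcal C:\ P_2^2=4P_1P_3,\qquad \widetilde{\mathcal C}:\ z^2=P_1,\quad 2zz'=P_2,\quad z'^2=P_3.}\tag{4.5}$$
Here $z\in N$ and $z'\in N^3$, and $\iota$ changes the sign of both.

Assume that $V$ is smooth and that $P_1,P_2,P_3$ have no common zero. Close up the conics to obtain
$$Q^\circ:\quad y^2=P_1w^2+P_2wu+P_3u^2$$
over the total space of $N^2$. Because $\partial_vP_1=b\ne0$, the threefold $Q^\circ$ is smooth along $u=0$. For the same reason, the divisor $u=0$ is the total space of $N$, with coordinate $y/w$. No fiber is a double line, so $\mathcal C$ is smooth and $\widetilde{\mathcal C}\to\mathcal C$ is unramified.

We claim that
$$H^k_c(V)^{\rm anti}\cong H^{k-2}(\widetilde{\mathcal C})^{\rm anti}(-1).\tag{4.6}$$
On $u=0$ the involution $\iota$ is a rotation by $\pi$, which acts trivially on compactly supported cohomology. We may therefore replace $V$ by $Q^\circ$. A smooth conic has no anti-invariant cohomology. A line pair has one anti-invariant class, in degree two, because $\iota$ exchanges the lines. Now restrict a class to the family of lines over $\widetilde{\mathcal C}$ and integrate along the lines. This is a morphism of Hodge structures, and the Leray spectral sequence shows that it is the isomorphism (4.6).

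To count the right side, eliminate $v$ using $z^2=P_1$. Giving $z,z'$ weights $1,3$, the two remaining equations have leading forms
$$2zz'=3ez^4/b^2,\qquad z'^2=z^6/b^3.$$
By (4.3) their only common zero is the origin. Thus $\pi:\widetilde{\mathcal C}\to\Gamma$ is finite and flat of degree $4\cdot6/3=8$.

The two equations eliminate $zz'$ and $z'^2$. Comparing the two ways of reducing $zz'^2$ eliminates $z^7$, again by (4.3). Hence $1,z,\dots,z^6,z'$ is a basis of $\pi_*\mathcal O_{\widetilde{\mathcal C}}$, and
$$(\pi_*\mathcal O_{\widetilde{\mathcal C}})^{\rm anti}=N^{-1}\oplus N^{-3}\oplus N^{-3}\oplus N^{-5}.$$
The powers are the exponents of $D_4$. Using (4.1), we obtain
$$h^{0,0}(\widetilde{\mathcal C})^{\rm anti}=4n_0,\qquad h^{1,0}(\widetilde{\mathcal C})^{\rm anti}=12m+4g(\Gamma)-4n_1.\tag{4.7}$$
The same basis shows that $\widetilde{\mathcal C}$ is connected when $m>0$.

### 4.2 The limit at fixed string coupling

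Consider the family
$$F_\mu=f_0\gamma^2+\mu^2f_1\gamma+\mu^4f_2,\qquad G_\mu=g_0\gamma^3+\mu^2g_1\gamma^2+\mu^4g_2\gamma+\mu^6g_3.$$
As $\mu\to0$ the D7-branes collapse onto $\Gamma$, while the axio-dilaton tends to the modulus of $E$. We show that for generic $f_k,g_k$,
$$\boxed{H^k_{\lim}(X)^{\rm anti}\cong\big(H^{k-1}(D)_-\otimes H^1(E)\big)\oplus H^{k-2}(\widetilde{\mathcal C})^{\rm anti}(-1).}\tag{4.8}$$
If $\Gamma$ is empty, then $X=(D\times E)/\mathbb Z_2$ and this holds without taking a limit.

Genericity means two conditions. First, the double cover $w=\zeta^2$ of $V$, with $\zeta\in N$, is smooth. This follows from Bertini's theorem by varying $g_3$. It implies that $V$ is smooth, since $V$ is the quotient by a reflection. Second, the $P_i$ have no common zero. This is arranged by varying $g_2$ and $g_3$, because $P_1=0$ is a copy of $\Gamma$.

Let $\xi$ be the equation of $\Gamma$ on $D$, so that $\xi^2=\gamma$. Blow up the product of $D$ and the $\mu$-disc along $\xi=\mu=0$, writing $\xi=\zeta\epsilon$ and $\mu=\eta\epsilon$. Then
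$$F_\mu=\epsilon^4(f_0\zeta^4+f_1\zeta^2\eta^2+f_2\eta^4),\qquad G_\mu=\epsilon^6(g_0\zeta^6+g_1\zeta^4\eta^2+g_2\zeta^2\eta^4+g_3\eta^6).$$
Dropping the powers of $\epsilon$ defines a Weierstrass fibration $\mathcal W$ on the blowup. Its fiber over $\mu\ne0$ is $W_\mu$, and its central fiber has two parts.

- The locus $\eta=0$ is a copy of $D$ on which $\zeta$ never vanishes. The threefold over it is $D\times E$.
- The locus $\epsilon=0$ is a $\mathbb P^1$-bundle over $\Gamma$. The threefold $W_1$ over it compactifies the double cover $w=\zeta^2$ of $V$, and is smooth.

The two parts meet along $\Gamma\times E$, near which the elliptic fibers are smooth. Hence $\mathcal W$ is smooth near the central fiber, which has normal crossings. For small $\mu\neq0$ the threefold $W_\mu$ is smooth and $(F_\mu,G_\mu)$ is admissible.

Both $\sigma$ and $\iota$ act on $\mathcal W$. The section $\zeta$ is odd under $\sigma$, so $y/\zeta^3$ is odd, and $\sigma$ acts on $D\times E$ as $(\sigma,-1)$. In particular, $\sigma=\iota$ on $\Gamma\times E$.

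Now $H^k(X)^{\rm anti}$ is the part of $H^k(W)$ with character $\psi:(\sigma,\iota)\mapsto(+1,-1)$. This character cannot occur on $\Gamma\times E$, so (2.1) applies. The Künneth formula gives
$$H^k(D\times E)[\psi]=H^{k-1}(D)_-\otimes H^1(E).$$
The complement of $V$ in $W_1/\sigma$ consists of the zero section and $(\Gamma\times E)/\sigma$. Both are fixed pointwise by $\iota$, so $H^k(W_1)[\psi]=H^k_c(V)^{\rm anti}$. Together with (4.6), this proves (4.8).

### 4.3 Computation of the Hodge numbers

Admissible pairs form a Zariski open subset of a vector space, which is connected. The threefolds $\overline D'$ form a smooth projective family over it. The Hodge numbers are therefore the same for all admissible pairs, and we may read them off from (3.2) and (4.8):
$$h^{p,q}(\overline D)=h^{p,q}_++h^{p-1,q-1}_++h^{p-1,q}_-+h^{p,q-1}_-+4h^{p-1,q-1}(S)+h^{p-1,q-1}(\widetilde{\mathcal C})^{\rm anti}.\tag{4.9}$$
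The first four terms are the lower bound found in [7]. Substituting (4.7) and using $h^{2,1}_+=h^{1,0}_+$ proves (1.1).

### 4.4 Pure rigid divisors

By (1.1), $\overline D$ is rigid exactly when $D$ is connected and $h^{1,0}(D)=h^{2,0}(D)=0$. In that case
$$\dim\mathcal J(\overline D)=h^{1,1}_-+4g_{\rm O7}+12m-4n_1.\tag{4.10}$$
By (4.8), as $\mu\to0$ the Jacobian tends to an abelian variety isogenous to
$$E^{\,h^{1,1}_-}\times{\rm Jac}(S)^4\times{\rm Prym}(\widetilde{\mathcal C}/\mathcal C).\tag{4.11}$$

If $m>0$, then $n_1=1$ and $\dim\mathcal J\ge h^{1,1}_-+8$. If $m=0$, each of the $n_1$ components carries a non-trivial line bundle of degree zero. It therefore has positive genus, and $\dim\mathcal J\ge h^{1,1}_-$. Thus $h^{1,1}_-=m=0$ is necessary for pure rigidity.

It is also sufficient when $H_1(D,\mathbb Z_2)=0$. Since $\sigma$ then acts trivially on rational cohomology, the Lefschetz formula gives $\chi(D^\sigma)=\chi(D)$. The Smith inequality [28] bounds the total mod 2 Betti number of $D^\sigma$ by that of $D$, which equals $\chi(D)$. Hence $b_1(D^\sigma)=0$, and all fixed curves are rational. This gives $g_{\rm O7}=n_1=0$, so (4.10) vanishes.

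## 5 Euler characteristic of vertical divisors

We prove (1.2) without the assumptions of §3.1, and we allow non-perturbative O3-planes [29]. Let $\overline D\to\widehat D$ be a compact elliptic threefold that is smooth except over $n_{\rm O3}$ points. Near each such point, suppose it is the quotient of a family of smooth elliptic curves over a ball by $\mathbb Z_k$, with $k\in\{2,3,4,6\}$. The group acts freely on the punctured ball, and acts faithfully on the central fiber $E$, fixing its origin.

Satake's Gauss–Bonnet theorem for orbifolds [30] states that
$$\chi(\overline D)-\int_{\overline D}c_3=\sum_{q}\Big(1-\frac1{|G_q|}\Big),$$
where $q$ runs over the singular points and $G_q$ is the local group. The singular points over one O3 point are the branch points of $E\to E/\mathbb Z_k=\mathbb P^1$. For this map the Riemann–Hurwitz formula reads
$$0=2-\sum_q\Big(1-\frac1{|G_q|}\Big).$$
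Each O3 point therefore contributes exactly $2$, for every $k$. This proves (1.2).

We can check this independently against §4. The Lefschetz formula gives $\chi_+(D)-\chi_-(D)=\chi(\Gamma)+\chi(S)+n_{\rm O3}$. Summing (4.9) then yields
$$\chi(\overline D)=6\chi(\Gamma)+6\chi(S)-24m+2n_{\rm O3}.\tag{5.1}$$
The pushforward formula of [7] is
$$\int_{\overline D}c_3=12\big(c_1(\widehat D)L-6L^2+6LS-2S^2\big).\tag{5.2}$$
Using $2L=M+S$, $MS=0$, $M^2=2m$ and adjunction, (5.2) becomes the first three terms of (5.1).

## 6 Complex structure of the intermediate Jacobian

We now leave the limit $\mu\to0$. In this section $D$ is rational, so $\overline D$ is rigid, and $(F,G)$ is any admissible pair. We assume $\Gamma\ne\emptyset$, since (4.11) is exact otherwise.

### 6.1 Blowdowns

Let $\ell\subset D$ be a $(-1)$-curve disjoint from $\Gamma$, with $\sigma\ell$ either equal to $\ell$ or disjoint from it. Contract this orbit to obtain $D_1$, and let $p\in\widehat D_1$ be its image. The class $M$ is pulled back from $\widehat D_1$, so $F$ and $G$ descend. We claim that they remain admissible and that
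$$\mathcal J(\overline D)\cong\begin{cases}\mathcal J(\overline D_1)&\text{if }\sigma\ell=\ell,\\ \mathcal J(\overline D_1)\times E(p)&\text{if }\sigma\ell\ne\ell,\end{cases}\tag{6.1}$$
with polarizations.

Suppose first that $\sigma\ell=\ell$. Then $\ell$ meets $S$ or an O3 point, so the fiber $E(p)$ is smooth. The surfaces in $\overline D'$ and $\overline D_1'$ lying over $p$ are of three kinds: exceptional planes, ruled surfaces over $\ell$, or the quotient $(\ell\times E(p))/\mathbb Z_2$. All are rational, and the comparison lemma applies.

Suppose next that $\sigma\ell\ne\ell$. Then $\widehat D$ is the blowup of a smooth point $p$. Assume the cubic over $p$ had a multiple root $x_0$. The function $x_0^3+Fx_0+G$ vanishes at $p$, so its pullback would have a critical point on the exceptional curve. This would make $\overline D$ singular. Hence $E(p)$ is smooth, $\overline D$ is the blowup of $\overline D_1$ along it, and §2.2 gives (6.1).

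The number $h^{1,1}_-$ drops by one in the second case and is unchanged in the first.

### 6.2 Anatomy of rational divisors

Bayle and Beauville [31, Theorem 1.4] show that contracting orbits of disjoint $(-1)$-curves reduces $(D,\sigma)$ to one of the following:

- (i) a $\mathbb P^1$-bundle over $\mathbb P^1$, with $\sigma$ non-trivial on the base;
- (ii) a conic bundle over $\mathbb P^1$, with $\sigma$ trivial on the base;
- (iii) $\mathbb P^2$;
- (iv) $\mathbb P^1\times\mathbb P^1$, with $\sigma$ exchanging the factors;
- (v) a del Pezzo surface of degree two with the Geiser involution;
- (vi) a del Pezzo surface of degree one with the Bertini involution.

The components of $\Gamma$ have non-negative self-intersection, so none of them is contracted.

In case (iii), we blow up the isolated fixed point if this has not already been done in $D$. The lines through it give a ruling as in (ii), and $\mathcal J$ is unchanged by (6.1). In case (iv), we blow up a generic orbit and use the pencil of $(1,1)$ curves through it. The conclusions below then apply to $\mathcal J(\overline D)\times E(p)$.

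When $\sigma$ is trivial on the base of a ruling, it fixes two points on a general fiber. It cannot fix a smooth fiber pointwise, and components of reducible fibers have negative self-intersection. So in cases (ii)–(iv) the curve $\Gamma$ is a section or a bisection. We treat the possibilities in turn.

### 6.3 Divisors on which $\Gamma$ consists of fibers

In case (i), the image of $\Gamma$ in the minimal model is a union of fibers. These have self-intersection zero, so no point on them is blown up. The minimal model has trivial Jacobian by (4.10). Repeated use of (6.1) gives
$$\mathcal J(\overline D)\cong\prod_{i=1}^{h^{1,1}_-}E(p_i).$$

### 6.4 Divisors on which $\Gamma$ is a section

We prove (1.3). By adjunction, the multiplicities of the $(-1)$-curves in a reducible fiber add up to at least two. The section $\Gamma$ meets only one component, of multiplicity one. So the fiber contains a $(-1)$-curve $\ell$ disjoint from $\Gamma$. If $\sigma\ell$ were distinct from $\ell$ and met it, the two would form the whole fiber, which would then miss $\Gamma$. Thus §6.1 applies.

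Repeating this step, we reach the Hirzebruch surface $D_0=\mathbb F_m$, whose fixed sections are $\Gamma$ and $S$. It has $h^{1,1}_-=0$, so the contractions account for exactly $h^{1,1}_-(D)$ elliptic factors. If $m=0$, then $\mathcal J(\overline D_0)$ is trivial by (4.10). We therefore assume $m>0$.

The complement of $S$ in $\widehat D_0=\mathbb F_{2m}$ is the total space of $N^2=\mathcal O_{\mathbb P^1}(2m)$. In its fiber coordinate $w$, the sections $F$ and $G$ are polynomials of degrees at most two and three. The Weierstrass equation is thus *exactly* (4.2), where $f_k,g_k$ are now binary forms of degree $2mk$. Admissibility says that $V$ and $E$ are smooth. We take the moduli generic enough that the $P_i$ have no common zero.

The threefold $V$ is open in $\overline D_0$. Its complement consists of the zero section and five ruled surfaces over $S\cong\mathbb P^1$, all of which are rational.

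We now construct a second compactification. Homogenize each $P_i$ to degree $i$ in fiber coordinates $[v:\lambda]$ on another copy of $\mathbb F_{2m}$. The equation
$$\lambda y^2=P_1w^2+P_2wu+P_3u^2$$
extends $Q^\circ$ to a projective conic bundle. Over $\lambda=0$ the conic is $bw^2+3e\,wu+u^2=0$. By (4.3), this is a pair of distinct lines with constant coefficients, and the total space is smooth along them.

Contract one of these two families of lines. Locally this replaces $\lambda y^2=l_1l_2$ by $y^2=l_1'l_2$, with $l_1=\lambda l_1'$. We obtain a smooth conic bundle $Q\to\mathbb F_{2m}$ with discriminant $\mathcal C$ and connected curve of lines $\widetilde{\mathcal C}$.

The surfaces in $Q\setminus V$ are the closure of $u=0$ and a ruled surface over $\lambda=0$. Both are rational. The comparison lemma and (2.3) give
$$\mathcal J(\overline D_0)\cong\mathcal J(Q)\cong{\rm Prym}(\widetilde{\mathcal C}/\mathcal C),$$
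which completes the proof of (1.3).

Eliminating $v$ and $z'$ from (4.5) gives the even octic $P_2^2-4z^2P_3=0$, whose constant term is a square. This is an $SO(8)$ spectral curve [32]. The Prym variety depends on the Weierstrass moduli, including the modulus of $E$, only through this octic. Once its coefficients are used as coordinates, the period matrix of the Prym factor has no further dependence on the string coupling.

### 6.5 Divisors on which $\Gamma$ is a bisection

Now $S$ lies in fibers of the ruling, and $F,G$ have degrees four and six on a general fiber. Let $h:\overline D'\to\mathbb P^1$ be the induced map. Over an affine open set $U\subset\mathbb P^1$, its fibers are smooth rational elliptic surfaces in Weierstrass form.

Each such surface has 240 sections with $x$ of degree at most two and $y$ of degree at most three in the fiber coordinate. They are the roots of its Mordell–Weil lattice $E_8$ [33]. Let $\mathcal R\to\mathbb P^1$ be the smooth compactification of the curve parametrizing these sections. The height pairing defines a correspondence $\alpha\mapsto\sum_\beta\langle\alpha,\beta\rangle[\beta]$ on $\mathcal R$. Let $\mathcal P$ be its image in ${\rm Jac}(\mathcal R)$. We claim that there is an isogeny
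$$\mathcal J(\overline D)\sim\mathcal P\times\prod_R E(p_R).\tag{6.2}$$
Here $R$ runs over the components of fibers of $\widehat D\to\mathbb P^1$ over which the elliptic surface is birational to a product $R\times E(p_R)$.

Over $U$ we have $R^2h_*\mathbb Q=\Lambda\oplus\mathbb Q(-1)^2$, where $\Lambda$ is spanned by the roots. The correspondence is $60$ times the projector onto $\Lambda$. The Leray spectral sequence gives $H^3(h^{-1}U)=H^1(U,R^2h_*\mathbb Q)$. The constant summand contributes only in weight four, so
$$W_3H^3(h^{-1}U)=H^1(\mathcal P)(-1).$$

We now apply (2.2). Its first map is injective here. Indeed, $H^2(h^{-1}U)=H^0(U,R^2h_*\mathbb Q)$ is in the image of $H^2(\overline D')$ by the invariant cycle theorem [21]. So the third homology of the removed fibers injects into $H^3(\overline D')$. That group contains $\bigoplus_T H_3(T)$, since the fibers and their resolved components differ only along curves.

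Finally, each component $T$ is either rational or an elliptic surface with a section over a rational curve $R$. Such a surface has $H^1\ne0$ only when it is birational to a product. This proves (6.2).

### 6.6 The Geiser and Bertini divisors

In cases (v) and (vi), $\widehat D$ maps birationally to $\mathbb P^2$ or $\mathbb P_{[1,1,2]}$. The threefold $\overline D$ is then birational to a hypersurface of degree 12 in $\mathbb P_{[1,1,1,4,6]}$ or of degree 18 in $\mathbb P_{[1,1,2,6,9]}$. For the minimal models, (4.10) gives $\dim\mathcal J=111$ and $128$. We have no exact description of these Jacobians by a curve. For them we determine only the dimension and the limit (4.11).

## 7 Examples

### 7.1 The projective plane

Let $D=\mathbb P^2$ meet a movable O7-plane in a line and contain one O3 point. After blowing up that point, we are in §6.4 with $m=1$. The coefficients $f_k,g_k$ are binary forms of degree $2k$, and the curves $\mathcal C,\widetilde{\mathcal C}$ have genera $9$ and $17$. The Jacobian is their eight-dimensional Prym variety, which saturates the bound in §4.4. Equation (4.2) is the sextic in $\mathbb P_{[1,1,2,2,3]}$ considered in [18].

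### 7.2 Toric surfaces

Let $D$ be toric and let $\sigma$ lie in the torus. Then $h^{1,1}_-=0$, so the Jacobian is trivial if $m=0$.

If $m>0$, then $\Gamma$ is the boundary curve of a ray $\vec v$. Toric blowups away from $\Gamma$ add the ray $-\vec v$ without changing $\mathcal J$. Projection along $\vec v$ then gives a ruling with section $\Gamma$. Hence
$$\mathcal J(\overline D)\cong{\rm Prym}(\widetilde{\mathcal C}/\mathcal C),\qquad \dim\mathcal J(\overline D)=12m-4.$$

### 7.3 Divisors in toric hypersurface orientifolds

We evaluate (1.1) on examples from [7], keeping the labels used there. All of them have $h^{1,0}_+=0$. "Third example" is the orientifold in $\mathbb P^2\times\mathbb P_{[2,1,1]}$.

| Divisor | $h^{1,1}_+$ | $h^{1,1}_-$ | $h^{2,0}_-$ | $h^{1,0}_-$ | $n_S+n_0$ | $g_{\rm O7}$ | $m$ | $n_1$ | $(h^{1,1},h^{2,1})(\overline D)$ |
|---|---|---|---|---|---|---|---|---|---|
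| $\mathbb P_{[1,1,2]}$, $L=H$ | 1 | 0 | 0 | 0 | 0 | 0 | 1 | 1 | (2, 8) |
| $\mathbb P_{[1,1,2]}$, $L=3H$ | 1 | 8 | 0 | 0 | 0 | 4 | 9 | 1 | (2, 128) |
| $\mathbb P_{[1,1,1,6,9]}[18]$, $\overline D_1$ | 2 | 28 | 2 | 0 | 1 | 16 | 27 | 1 | (7, 414) |
| Third example, $\overline D_4$ | 40 | 42 | 5 | 1 | 4 | 4 | 0 | 0 | (59, 63) |
| Third example, $\overline D_5$ | 10 | 10 | 1 | 0 | 2 | 2 | 0 | 0 | (19, 19) |
| Third example, $\overline D_1$ | 14 | 16 | 2 | 0 | 3 | 6 | 6 | 1 | (27, 110) |
| Quintic, $\overline D_1$ | 45 | 65 | 10 | 0 | 0 | 16 | 10 | 1 | (46, 255) |
| Quintic, $\overline D_2$ | 19 | 26 | 3 | 0 | 0 | 6 | 5 | 1 | (20, 109) |

The first five rows agree with [7]. They include the two divisors of Iitaka dimension one that needed separate arguments there.

The last three rows differ from the printed values $(19,102)$, $(46,240)$ and $(20,110)$. In the first of these, the frozen O7-plane meets $D_1$ in three disjoint curves, and each contributes four divisors. In the second, (5.2) gives $-420$, whereas $-390$ is used in [7]. In the third, (1.2) gives $\chi=-178$, which implies $h^{2,1}=109$.

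## 8 Discussion

We have expressed the Hodge diamond of a vertical divisor through the equivariant topology of the D3-instanton and its O7 curves. Pure rigidity can now be decided without constructing the fourfold. For rational instantons outside two families, we have also reduced the periods of the M5-brane, at finite coupling, to periods of explicit curves.

Several questions remain.

- For the Geiser and Bertini families, and for rigid surfaces that are not rational, we know the complex structure only in the limit (4.11). It would be useful to compute the corrections in $\mu$.
- In the bisection case we determined the Jacobian only up to isogeny. Its principal polarization should be described for all types of singular fiber.
- The instanton prefactor also requires the point of $\mathcal J(\overline D)$ and the theta characteristic selected by the M-theory three-form. We have not determined these. Formula (1.3) turns this into a question about line bundles on $\widetilde{\mathcal C}$.
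- We excluded base loci other than frozen $SO(8)$ curves. Allowing them can make $\overline D$ more singular, and then the appropriate definition of its Jacobian must be settled first.

## Appendix A: Notation

- $D,\widehat D,\overline D,\overline D'$: the type IIB surface, its quotient, the vertical divisor, and its resolution.
- $S,\Gamma$: the frozen and movable O7 curves.
- $M,N,m$: the class of $\Gamma$ on $\widehat D$, its normal bundle in $D$, and $\deg N$.
- $W,X$: the Weierstrass model over $D$, and $W/\sigma$.
- $\pm$ and "anti": eigenspaces of $\sigma$, and the $(-1)$-eigenspace of $\iota:y\mapsto-y$.
- $E,E(p)$: the elliptic curve with coefficients $f_0,g_0$, and the elliptic fiber over $p$.
- $\widetilde{\mathcal C}\to\mathcal C$: the double cover (4.5).
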